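\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{euscript}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{claim}{Claim}
\newtheorem{fthm}{Theorem}
\renewcommand{\thefthm}{\Alph{fthm}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\P}{\mathbb P}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\bX}{\mathbb X}
\newcommand{\bI}{\mathbf I}
\newcommand{\tI}{\mathtt I}
\newcommand{\g}{\mathfrak g}
\newcommand{\gI}{\mathfrak I}
\newcommand{\gU}{\mathfrak U}
\newcommand{\cO}{\mathcal O}
\newcommand{\cN}{\mathcal N}
\newcommand{\cD}{\mathcal D}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
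\newcommand{\sQ}{\mathscr Q}
\newcommand{\af}{\mathrm{aff}}
\newcommand{\rat}{\mathrm{rat}}
\newcommand{\sn}{\mathrm{sn}}
\newcommand{\ev}{\mathtt{ev}_0}
\newcommand{\ch}{\operatorname{ch}}

\title{A short proof of the Demazure character formula\\ for semi-infinite flag varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Kato's theorem that semi-infinite Schubert varieties are projectively normal, and that the cohomology of their line bundles is dual to Demazure submodules of global Weyl modules. Like the original proof, it starts from the results of Braverman-Finkelberg on the whole semi-infinite flag variety. Quantum groups, crystals and global bases are replaced by calculations on $\P^1$. The freeness of global Weyl modules, formerly an input, becomes a consequence.
\end{abstract}

\section*{Introduction}
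Spaces of quasi-maps from $\P^1$ to a flag variety provide an ind-scheme model of the semi-infinite flag variety \cite{FM99}. Braverman-Finkelberg \cite{BF14a,BF14b,BF17} proved that these spaces are normal, and found a Borel-Weil-Bott theorem for their union in which global Weyl modules play the part of irreducible representations. Kato \cite{Kat18} carried this over to all Schubert varieties. His proof imports a character identity from the crystal and global bases of extremal weight modules over quantum affine algebras \cite{Kas05,NS16}. It also relies on the freeness of global Weyl modules, due to Chari-Loktev, Fourier-Littelmann, and Naoi \cite{CL06,FL07,Nao12}. The later treatments known to us, for the formal power series model \cite{KNS20} and by Frobenius splitting \cite{Kat21}, depend on the same bases.

The purpose of this note is to remove both of these inputs. Once the results of Braverman-Finkelberg are granted, Kato's theorem follows from elementary arguments on $\P^1$.

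Here is the statement. Let $G$ be a simply connected simple group over $\C$, with Weyl group $W$, weight lattice $\Lambda\supset\Lambda_+$, coroot lattice $Q^\vee$, and simple reflections $\{s_i\}_{i\in\tI}$. Let $\sQ$ be the ind-scheme of quasi-maps from $\P^1$ to $G/B$, and let $\sQ(w)$ be the closure of the set of those whose value at $0$ lies in the Schubert variety of $w\in W$. Let $\gI\subset\g[z]$ be the Iwahori subalgebra. We write $W(\lambda)_w$ for the $\gI$-submodule of the global Weyl module $W(\lambda)$ generated by the extremal vector of weight $w\lambda$, and $D_i$, $D_{t_\beta}$ for the Demazure operators.

\begin{fthm}[\cite{Kat18} Theorem A; $\doteq$ Theorems \ref{normal}, \ref{main}, \ref{dmain} $+$ Corollary \ref{pn}]\label{A}
Let $\lambda\in\Lambda$ and $w\in W$.
\begin{enumerate}
\item The ind-scheme $\sQ(w)$ is normal and projectively normal.
\item There are isomorphisms of graded $\gI$-modules
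$$H^k(\sQ(w),\cO(\lambda))^*\cong\begin{cases}W(\lambda)_w&(k=0,\ \lambda\in\Lambda_+)\\ 0&(\text{otherwise}).\end{cases}$$
\item If $i\in\tI$ and $s_iw>w$, then $\ch W(\lambda)_{s_iw}=D_i(\ch W(\lambda)_w)$.
\item The operators $D_{t_\beta}$, for $\beta\in Q^\vee$ with $\langle\beta,w\alpha\rangle>0$ for all positive roots $\alpha$, commute with each other and satisfy
$$D_{t_\beta}(\ch W(\lambda)_w)=q^{-\langle\beta,w\lambda\rangle}\ch W(\lambda)_w.$$
\end{enumerate}
\end{fthm}

As in \cite{Kat18}, normality is a property of the ind-scheme (see Definition \ref{defnormal}). Normality in each fixed degree is a later theorem \cite{Kat21}, which we neither use nor reprove. For the generation statement contained in projective normality we need the following known result, and we derive it by the same method.

\begin{fthm}[$=$ Theorem \ref{free}; cf.\ \cite{CL06,FL07,Nao12}, \cite{Kat18} Theorem B]\label{B}
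For $\lambda\in\Lambda_+$ and $w\in W$, the module $W(\lambda)_w$ is free over the polynomial ring $\mathrm{End}_{\g[z]}W(\lambda)$.
\end{fthm}

The method rests on periodicity. By applying minimal parabolic subgroups of the loop group, one can pass from a translate of $\sQ$ to any Schubert variety, \emph{and then onwards to another translate of $\sQ$}. It therefore suffices to show that a failure of the theorem cannot disappear along the way. There are two possible failures. A Schubert variety might not be seminormal; then we follow a torus fixed point where this happens (Proposition \ref{semi}). Or some of its sections might not extend; then we follow a weight of maximal norm in the obstruction (Proposition \ref{persist}). Either failure would reach a translate of $\sQ$, where it cannot occur.

Several ingredients are borrowed. The first of these two arguments adapts Seshadri's proof that ordinary Schubert varieties are normal \cite{Ses87}, in the form given by Brion \cite[\S2.1]{Bri05}. Seminormality was combined with connectedness of fibers by Mehta-Srinivas \cite{MS87}, and in the present setting by Kato \cite{Kat21}. The Demazure functors are Joseph's \cite{Jos85}, and were applied to Weyl modules in \cite{Kat18,FKM20}. The induction on affine simple reflections starting from $\sQ$ is that of \cite{Kat18}, and the passage from freeness to generation follows \cite{BCGM11,Kat18}.

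Sections 1 and 2 set up the root combinatorics and the Schubert varieties, and state the two theorems that we quote. Section 3 proves normality. Section 4 computes the cohomology and the characters. Section 5 proves Theorem \ref{B} and completes the proof of Theorem \ref{A}.

\section{Preparatory material}
Varieties are reduced and of finite type over $\C$, but may be reducible. Modules over algebraic groups are rational. The dual of a graded space $\bigoplus_nM_n$, or of its completion $\prod_nM_n$, is $\bigoplus_nM_n^*$.

\subsection{Generalities}
Fix a maximal torus and a Borel subgroup $H\subset B=HU\subset G$. Put $X=G/B$ and $X(w)=\overline{BwB/B}$. We write $\Delta_+$ for the positive roots, $\alpha_j$ and $\varpi_j$ $(j\in\tI)$ for the simple roots and fundamental weights, $\vartheta$ for the highest root, $\rho$ for $\sum_j\varpi_j$, and $w_0$ for the longest element. The simple coroots span the cone $Q^\vee_+$. The irreducible module $V(\lambda)$ has extremal vectors $v_{w\lambda}$.

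Let $T=H\times\Gm$, where $\Gm$ is the loop rotation. Its weight lattice is $\Lambda\oplus\Z\delta$, where $z$ has weight $\delta$. Characters are taken with respect to $T$, with $q=e^\delta$. Put $\alpha_0=\delta-\vartheta$ and $\tI_\af=\tI\cup\{0\}$. The group $W_\af=W\ltimes Q^\vee=\langle s_i\mid i\in\tI_\af\rangle$ acts on weights, with
$$t_\beta(\mu+n\delta)=\mu+(n-\langle\beta,\mu\rangle)\delta\qquad(\beta\in Q^\vee,\ \mu\in\Lambda).$$
We fix a $W$-invariant Euclidean norm on $\Lambda\otimes\mathbb R$ and set $\|\mu+n\delta\|=\|\mu\|$. This is $W_\af$-invariant.

Let $\bI\subset G[z^{\pm1}]\rtimes\Gm$ be the group generated by $\Gm$ and $\{g\in G[z]\mid g(0)\in B\}$, and let $\gI=\mathfrak b\oplus z\g[z]$. Each real affine root $\alpha$ has a root subgroup $U_\alpha$. For $i\in\tI_\af$, put $L_i=\langle T,U_{\pm\alpha_i}\rangle$ and $B_i=TU_{\alpha_i}$, and let $\dot s_i\in L_i$ lift $s_i$. We use two standard facts on the Tits system of $G[z^{\pm1}]$ \cite{Mor79}. First, $\bI$ is generated by $T$ and the $U_\alpha$ with $\alpha>0$. Second,
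$$\bI_i:=L_i\bI=\bI\sqcup\bI\dot s_iU_{\alpha_i}$$
is a group, and $\bI_i/\bI=L_i/B_i\cong\P^1$.

\begin{defn}
For $x\in W_\af$ and $i\in\tI_\af$, write $s_ix\succ x$ if $x^{-1}\alpha_i\in\Delta_++\Z\delta$. Exactly one of $s_ix\succ x$ and $x\succ s_ix$ holds, and $s_i*x$ denotes the larger of the two elements. We call the elements $w_0t_\gamma$ $(\gamma\in Q^\vee)$ \emph{top}.
\end{defn}

This relation is invariant under right translations, and agrees with the Bruhat order when $x\in W$ and $i\in\tI$. If $s_ix\succ x$, then $\langle\alpha_i^\vee,x\nu\rangle\ge0$ for all $\nu\in\Lambda_+$. Following Lusztig \cite{Lus80}, put $\ell_\infty(wt_\gamma)=\ell(w)+2\langle\gamma,\rho\rangle$. For sufficiently dominant $\beta$ we have $\ell_\infty(x)=\ell(xt_\beta)-\ell(t_\beta)$, and $s_ix\succ x$ means $(xt_\beta)^{-1}\alpha_i>0$. Hence
\begin{equation}\label{len}
\ell_\infty(s_ix)=\ell_\infty(x)+1\qquad\text{if } s_ix\succ x.
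\end{equation}

\begin{lem}\label{walk}
\begin{enumerate}
\item Let $u,w\in W$ and let $\beta\in Q^\vee$ be strictly dominant. Each reduced expression $s_{i_l}\cdots s_{i_1}$ of $wt_\beta u^{-1}$ gives a chain
$$u\prec s_{i_1}u\prec s_{i_2}s_{i_1}u\prec\cdots\prec wt_\beta.$$
\item Let $\Sigma\subset W_\af\times W_\af$ be non-empty. Assume that $(x,u)\in\Sigma$ and $s_iu\succ u$ imply $(s_i*x,s_iu)\in\Sigma$. Then $\Sigma$ contains a pair $(x,u)$ with $x$ top.
\end{enumerate}
\end{lem}

\begin{proof}
1) Write $s_{i_1}\cdots s_{i_{k-1}}\alpha_{i_k}=\alpha+n\delta$. This root is positive, and $wt_\beta u^{-1}$ makes it negative. Thus $0\le n\le\langle\beta,u^{-1}\alpha\rangle$, so that $u^{-1}\alpha\in\Delta_+$. This is the $k$-th relation of the chain.

2) By 1), we can raise the second entry of a pair to a translation. We then continue along a reduced expression of $w_0$. These last steps replace the first entry $wt_\gamma$ by $(w_0*w)t_\gamma=w_0t_\gamma$, where $w_0*w$ is the Demazure product in $W$.
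\end{proof}

By 1), every $x\in W_\af$ ends an increasing chain that starts at a top element. So a statement holds for all $x$ if it holds for top elements and passes from $x$ to $s_i*x$. We call this \emph{induction on $x$}.

\subsection{Current algebras}
Let $\lambda\in\Lambda_+$ and $\lambda_j=\langle\alpha_j^\vee,\lambda\rangle$. The global Weyl module $W(\lambda)$ is the largest quotient of $U(\g[z])\otimes_{U(\g)}V(\lambda)$ whose $H$-weights are $\le\lambda$. It is graded, its degree zero part is $V(\lambda)$, and its weights have norm at most $\|\lambda\|$. We put $W(\lambda)_w=U(\gI)v_{w\lambda}$. For $\lambda\notin\Lambda_+$ these modules are zero by convention.

The following basic facts are needed only in Section 5.

\begin{thm}[Chari-Pressley \cite{CP01}, Chari-Fourier-Khandai \cite{CFK10}]\label{CP}
Let $\lambda,\mu\in\Lambda_+$.
\begin{enumerate}
\item The ring $A_\lambda=\mathrm{End}_{\g[z]}W(\lambda)$ is the coordinate ring of $\A^{(\lambda)}=\prod_j\mathrm{Sym}^{\lambda_j}\A^1$, a polynomial ring on generators of positive degree. The $A_\lambda$-module $W(\lambda)$ is finitely generated, and its $H$-weight space of weight $\lambda$ is free of rank one.
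\item Let $W(\lambda,a)$ be the fiber of $W(\lambda)$ at $a\in\A^{(\lambda)}$. If $a\in\A^{(\lambda)}$ and $b\in\A^{(\mu)}$ have disjoint supports, then $W(\lambda+\mu,a+b)\cong W(\lambda,a)\otimes W(\mu,b)$ as $\g[z]$-modules.\qed
\end{enumerate}
\end{thm}

\section{Semi-infinite Schubert varieties}
Let $\sQ^\rat\subset\prod_{j\in\tI}\P(V(\varpi_j)[z^{\pm1}])$ be the reduced ind-scheme of classes of tuples $f=(f_j)$ that define a $\C(z)$-point of $X\subset\prod_j\P(V(\varpi_j))$. A \emph{piece} is a closed subvariety of finite type; it is projective. Closedness of subsets and regularity of functions are tested on pieces.

For $\beta\in Q^\vee_+$, the tuples of polynomials with $\deg f_j\le\langle\beta,\varpi_j\rangle$ form a piece $\sQ^\beta$, the space of quasi-maps of degree $\beta$. It is irreducible, and genuine maps $\P^1\to X$ are dense in it \cite{FM99}. We have $\sQ=\bigcup_\beta\sQ^\beta$. The evaluation map $\ev$ to $X$ is defined where all $f_j(0)$ are non-zero.

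The line bundle $\cO(\varpi_j)$ is the pullback of the $j$-th $\cO(1)$, and $\cO(\lambda)$ is defined by tensor products. The group $G[z^{\pm1}]\rtimes\Gm$ acts on $\sQ^\rat$ and on $\cO(\lambda)$. Since $L_i$ acts rationally on $V(\varpi_j)[z^{\pm1}]$, every piece lies in an $L_i$-stable one. Let $\tau_j$ multiply $f_j$ by $z$, and put $\tau^\gamma=\prod_j\tau_j^{\langle\gamma,\varpi_j\rangle}$ for $\gamma\in Q^\vee$. These automorphisms commute with $G[z^{\pm1}]$, and every piece lies in some $\tau^{-\gamma}\sQ$.

For a closed $T$-stable subset $\cY\subset\sQ^\rat$, we set
$$M^k_\lambda(\cY)=\varinjlim_Z H^k(Z,\cO(\lambda))^*,$$
where $Z$ runs over the pieces of $\cY$. The full linear dual of this space is $H^k(\cY,\cO(\lambda))=\varprojlim_ZH^k(Z,\cO(\lambda))$. So $M^k_\lambda(\cY)=H^k(\cY,\cO(\lambda))^*$ whenever its graded parts are finite-dimensional.

\begin{thm}[Braverman-Finkelberg]\label{BF}
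\begin{enumerate}
\item {\rm(\cite[Theorem 1.2]{BF14a})} Each $\sQ^\beta$ is normal.
\item {\rm(\cite{BF14b}, \cite[\S5]{BF17})} For $\lambda\in\Lambda$, we have $M^0_\lambda(\sQ)\cong W(\lambda)$ as graded $\g[z]$-modules, and $M^k_\lambda(\sQ)=0$ for $k>0$.\qed
\end{enumerate}
\end{thm}

The $T$-fixed points of $\sQ^\rat$ are the points $p_x$ $(x\in W_\af)$, where $p_{wt_\gamma}=\tau^{-\gamma}[(v_{w\varpi_j})_j]$. If $s_ix\succ x$, then the stabilizer of $p_x$ in $L_i$ is $B_i$, and
\begin{equation}\label{curve}
L_ip_x=\{p_x\}\sqcup B_ip_{s_ix}\cong\P^1.
\end{equation}
We define $\sQ(x)$ as the closure of $\bI p_x$. Thus $\sQ(xt_\gamma)=\tau^{-\gamma}\sQ(x)$. The next lemma shows that this agrees with the definition in the introduction.

\begin{lem}\label{orbit}
\begin{enumerate}
\item Every point of $\sQ^\rat$ has the form $b\,[(g_jv_{w\varpi_j})_j]$ with $b\in\bI$, $w\in W$ and $g_j\in\C[z^{\pm1}]$.
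\item For $w\in W$, the set $\sQ(w)$ is the closure of $\ev^{-1}(X(w))$. In particular, $\sQ(w_0t_\gamma)=\tau^{-\gamma}\sQ$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose first that the $f_j$ are polynomials without zeros on $\A^1$. Then $f$ is a map $\A^1\to G/U$, and it lifts to some $h\in G[z]$ because $U$-torsors on $\A^1$ are trivial. The Bruhat decomposition of $h(0)$ gives $[f]\in\bI p_w$, where $\ev(f)\in BwB/B$.

Any tuple is obtained from such a tuple by multiplying its components by Laurent polynomials, which proves 1). Such tuples also form a dense $G$-stable subset of $\sQ^\beta$. As $\ev$ is $G$-equivariant, it is a locally trivial fibration over $X$. Hence $\sQ^\beta\cap\bI p_w$ is dense in $\sQ^\beta\cap\ev^{-1}(X(w))$, which proves 2).
\end{proof}

Given $x\in W_\af$, $i\in\tI_\af$ and an $L_i$-stable piece $\cZ\subset\sQ^\rat$, we use the notation
\begin{equation}\label{YZ}
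Z=\cZ\cap\sQ(x),\qquad Z^+=\cZ\cap\sQ(s_i*x),\qquad Y=L_i\times^{B_i}Z,
\end{equation}
and we let $\pi:Y\to\cZ$ be the action map. As $\cZ$ grows, $Z$ and $Z^+$ are cofinal among the pieces of $\sQ(x)$ and $\sQ(s_i*x)$.

\begin{lem}\label{step}
We have $L_i\sQ(x)=\sQ(s_i*x)$, so that $\pi(Y)=Z^+$. The fibers of $\pi$ are connected, and $R^k\pi_*\cO_Y=0$ for $k>0$.
\end{lem}

\begin{proof}
We have $\bI_ip_x=\bI p_x\cup\bI p_{s_ix}$, so (\ref{curve}) shows that $\sQ(s_i*x)$ is the closure of $\bI_ip_x$. In particular, it contains $L_i\sQ(x)$. Conversely, $L_i\sQ(x)$ contains $\bI_ip_x$, and it is closed because it meets each $\cZ$ in the projective variety $\pi(Y)$.

For $p\in\sQ^\rat$, consider the closed subset
$$F(p)=\{g\bI\in\bI_i/\bI\mid g^{-1}p\in\sQ(x)\}\subset\P^1.$$
It is the fiber of $\pi$ over $p$ if $p\in\cZ$, and $F(bp)=bF(p)$ for $b\in\bI_i$. We claim that $F(p)$ is empty, a point, or $\P^1$. By Lemma \ref{orbit} 1), we may assume $p=[(g_jv_{w\varpi_j})_j]$. Then one of $U_{\pm\alpha_i}$ fixes $p$, and hence preserves $F(p)$. Its orbits on $\P^1$ are a point and an affine line, which proves the claim.

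Finally, $Y$ is closed in $L_i\times^{B_i}\cZ\cong\P^1\times\cZ$. For the projection to $\cZ$, the functors $R^k$ vanish on coherent sheaves for $k\ge2$, and $R^1$ kills $\cO_{\P^1\times\cZ}$. Hence $R^1$ also kills its quotient $\cO_Y$.
\end{proof}

\begin{rem}
One may also define $\sQ(w)$ degree by degree, using the closures of $\sQ^\beta\cap\ev^{-1}(X(w))$. This gives the same ind-scheme, since each piece of $\sQ(x)$ lies in the closure of $\cZ\cap\bI p_x$ for some piece $\cZ$. Indeed, this holds for top $x$, and it passes from $x$ to $s_ix\succ x$ by Lemma \ref{step} and the inclusion $(L_i\setminus B_i)\bI p_x\subset\bI p_{s_ix}$.
\end{rem}

\section{The ind-scheme structure of $\sQ(x)$}
For a variety $Z$, let $\cO^\sn_Z$ be the sheaf of functions on $Z$ whose pullback to the normalization is regular. This is the structure sheaf of the seminormalization \cite[I.7.2]{Kol96}, and
$$\cN_Z:=\cO^\sn_Z/\cO_Z$$
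is coherent. We recall three standard properties.
\begin{itemize}
\item[(S1)] $\cO^\sn_{\A^1\times Z}=\cO_{\A^1}\boxtimes\cO^\sn_Z$.
\item[(S2)] A morphism $Y\to Z$ pulls $\cO^\sn_Z$ back into $\cO^\sn_Y$.
\item[(S3)] If $\pi:Y\to Z$ is proper and surjective with connected fibers, then $\pi_*\cO^\sn_Y=\cO^\sn_Z$.
\end{itemize}
The first is clear. The other two hold because a function on a normal complex variety is regular as soon as its pullback under a proper surjection is regular.

In the setting of (\ref{YZ}), we apply $\pi_*$ to $0\to\cO_Y\to\cO^\sn_Y\to\cN_Y\to0$. By Lemma \ref{step} and (S3), we obtain an exact sequence, compatible with enlarging $\cZ$:
\begin{equation}\label{ses}
0\longrightarrow\pi_*\cO_Y/\cO_{Z^+}\longrightarrow\cN_{Z^+}\longrightarrow\pi_*\cN_Y\longrightarrow0.
\end{equation}

\begin{prop}\label{semi}
Let $x\in W_\af$. Every piece $Z$ of $\sQ(x)$ lies in a piece $Z'$ of $\sQ(x)$ for which the restriction map $\cN_{Z'}\to\cN_Z$ is zero.
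\end{prop}

\begin{proof}
The support of the image of $\cN_{Z'}\to\cN_Z$ is closed in $Z$ and decreases as $Z'$ grows. It is therefore equal to a fixed set $S(Z)$ for all large $Z'$. The set $S(Z)$ increases with $Z$, and the union $S_x=\bigcup_ZS(Z)$ is stable under all automorphisms of $\sQ(x)$. We have to show that $S_x=\emptyset$. For top $x$, this follows from Theorem \ref{BF} 1).

\begin{claim}
If $s_iu\succ u$, $p_u\in S_x$ and $p_{s_iu}\notin S_x$, then $p_{s_iu}\in S_{s_i*x}$.
\end{claim}

Since $S_x$ is $B_i$-stable, (\ref{curve}) shows that an element $g\in L_i$ satisfies $g^{-1}p_u\in S_x$ only if $g\in B_i$. Take $L_i$-stable pieces $\cZ_1\subset\cZ_2\subset\cZ_3$, and define $Z_k$, $Z_k^+$, $Y_k$ by (\ref{YZ}). We choose $\cZ_1$ so that $p_u\in S(Z_1)$, let $\cZ_2$ be arbitrary, and choose $\cZ_3$ so large that the image of $\cN_{Z_3}\to\cN_{Z_2}$ has support $S(Z_2)$.

Let $\mathcal G$ be the image of $\cN_{Y_3}\to\cN_{Y_2}$. The $Y_k$ are compatibly locally trivial over $\P^1$. By (S1), the support of $\mathcal G$ is thus $L_i\times^{B_i}S(Z_2)$, which meets $\pi^{-1}(p_u)$ only in $y=[1,p_u]$. As $\pi$ is proper, it follows that $(\pi_*\mathcal G)_{p_u}=\mathcal G_y$. Moreover, $\mathcal G_y\to\cN_{Y_1,y}$ is non-zero, because $p_u\in S(Z_1)$.

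Therefore $\pi_*\cN_{Y_2}\to\pi_*\cN_{Y_1}$ is non-zero at $p_u$. By the surjectivity in (\ref{ses}), so is $\cN_{Z_2^+}\to\cN_{Z_1^+}$. Since $\cZ_2$ was arbitrary, $p_u\in S_{s_i*x}$. This set is $L_i$-stable, so the claim follows.

\smallskip
Now suppose that some $S_x$ is non-empty. For $T$-stable $Z$, the set $S(Z)$ is $T$-stable and projective. Hence $S_x$ contains a fixed point $p_u$. If $x=wt_\gamma$, then $p_u\in\tau^{-\gamma}\sQ$, and consequently $\ell_\infty(x)-\ell_\infty(u)\ge-\ell(w_0)$. Among all pairs $(x,u)$ with $p_u\in S_x$, we may thus consider the set $\Sigma$ of those that minimize $\ell_\infty(x)-\ell_\infty(u)$.

Let $(x,u)\in\Sigma$ and $s_iu\succ u$. Minimality and (\ref{len}) give $p_{s_iu}\notin S_x$. The claim then gives $p_{s_iu}\in S_{s_i*x}$, and $(s_i*x,s_iu)\in\Sigma$ by (\ref{len}) again. By Lemma \ref{walk} 2), the set $S_x$ is non-empty for some top $x$. This is a contradiction.
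\end{proof}

\begin{cor}\label{push}
In the setting of $(\ref{YZ})$, the inverse system $\{\pi_*\cO_Y/\cO_{Z^+}\}_\cZ$ is pro-zero: each term receives the zero map from a later one.
\end{cor}

\begin{proof}
By (\ref{ses}), it is a subsystem of $\{\cN_{Z^+}\}_\cZ$.
\end{proof}

\begin{defn}[cf.\ \cite{Kat18} \S3]\label{defnormal}
A reduced ind-scheme is \emph{normal} if $\cO(\gU)$ is an integrally closed domain for each non-empty open subset $\gU$. Put
$$R(x)=\bigoplus_{\lambda\in\Lambda}H^0(\sQ(x),\cO(\lambda)),$$
and let $R^\#(x)$ be its subring of $\Gm$-finite elements. We call $\sQ(x)$ \emph{projectively normal} if both rings are integrally closed domains and $R^\#(x)$ is generated by its components of degrees $\varpi_j$ $(j\in\tI)$.
\end{defn}

\begin{thm}\label{normal}
For each $x\in W_\af$, the ind-scheme $\sQ(x)$ is normal, and the rings $R(x)$ and $R^\#(x)$ are integrally closed domains.
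\end{thm}

\begin{proof}
We prove by induction on $x$ that $\A^n\times\sQ(x)$ is normal for all $n$. For top $x$, Theorem \ref{BF} 1) expresses $\cO(\gU)$ as a directed inverse limit of integrally closed domains. Such a limit is again an integrally closed domain: an integral fraction $a/b$ is defined and regular at each level where $b\neq0$, and these values are compatible.

Assume the statement for $x$. Then $\cY=\A^n\times(L_i\times^{B_i}\sQ(x))$ is the union of two intersecting open sets $\cY_1,\cY_2$, each isomorphic to $\A^{n+1}\times\sQ(x)$. They are normal, and in particular irreducible. So $\cY$ is irreducible, and for a non-empty open $\gU\subset\cY$ we have
$$\cO(\gU)=\cO(\gU\cap\cY_1)\cap\cO(\gU\cap\cY_2)\subset\cO(\gU\cap\cY_1\cap\cY_2).$$
Thus $\cY$ is normal. By Corollary \ref{push}, an open subset of $\A^n\times\sQ(s_i*x)$ has the same regular functions as its preimage in $\cY$. This completes the induction.

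Since $\sQ(x)$ is irreducible, $R(x)$ is a graded domain. Its integral closure is graded, so it suffices to consider an integral fraction $a/b$ with $a,b$ homogeneous. This fraction is regular on each open set that trivializes the $\cO(\varpi_j)$. It is therefore a global section of some $\cO(\lambda)$. The same argument applies to $R^\#(x)$, using the loop grading as well.
\end{proof}

\section{Main results}

\begin{defn}[Demazure operators and functors]
For $i\in\tI_\af$ and a weight $\mu$ of $T$, put
$$D_i(e^\mu)=\frac{e^\mu-e^{s_i\mu-\alpha_i}}{1-e^{-\alpha_i}}.$$
For $y\in W_\af$, let $D_y$ be the product of the $D_i$ along a reduced expression of $y$. It is independent of the expression \cite[Chapter VIII]{Kum02}. For a finite-dimensional $B_i$-module $M$, put
$$\cD_iM=H^0(\P^1,L_i\times^{B_i}M^*)^*,\qquad\cD^1_iM=H^1(\P^1,L_i\times^{B_i}M^*)^*.$$
We extend these functors to all $B_i$-modules by direct limits.
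\end{defn}

The cohomology of $\P^1$ gives the following properties.
\begin{itemize}
\item[(D1)] An exact sequence $0\to K\to M\to N\to0$ induces an exact sequence
$$0\to\cD^1_iK\to\cD^1_iM\to\cD^1_iN\to\cD_iK\to\cD_iM\to\cD_iN\to0.$$
\item[(D2)] For an $L_i$-module $E$, we have $\cD_iE=E$, $\cD_i^1E=0$ and $\cD_i(M\otimes E)=\cD_iM\otimes E$. By (D1), $\cD^1_i$ also kills every $B_i$-submodule of $E$.
\item[(D3)] If $\langle\alpha_i^\vee,\mu\rangle\ge0$, then $\cD_i\C_\mu$ has weights $\mu,\mu-\alpha_i,\ldots,s_i\mu$, and $\cD_i^1\C_\mu=0$. Otherwise $\cD_i\C_\mu=0$, and the weights of $\cD_i^1\C_\mu$ lie strictly between $\mu$ and $s_i\mu$, so their norms are smaller than $\|\mu\|$. In both cases, $\ch\cD_i\C_\mu-\ch\cD^1_i\C_\mu=D_i(e^\mu)$.
\end{itemize}

\begin{prop}\label{persist}
Let $K(x)$ $(x\in W_\af)$ be $T$-modules, not all zero, whose weights have uniformly bounded norm. Assume that for each $i\in\tI_\af$ the action on $K(x)$ extends to $B_i$, and that there is a $T$-linear injection
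$$\cD_iK(x)\hookrightarrow K(s_i*x).$$
Call a weight \emph{extreme} if its norm is maximal among the weights of all the $K(x)$.
\begin{enumerate}
\item If $\mu$ is an extreme weight of $K(x)$ and $\langle\alpha_i^\vee,\mu\rangle\ge0$, then $s_i\mu$ is an extreme weight of $K(s_i*x)$.
\item For some top $x$, the module $K(x)$ has an extreme weight.
\end{enumerate}
\end{prop}

\begin{proof}
1) Let $N$ be a $B_i$-subquotient of $K(x)$. By (D3), all weights of $\cD^1_iN$ have norm smaller than $\|\mu\|$. By (D1), the functor $N\mapsto(\cD_iN)_{s_i\mu}$ is therefore exact on such subquotients. It is non-zero on $\C_\mu$, and hence on $K(x)$.

2) Choose $\nu\in\Lambda_+$ so that $W\nu+\Z\delta$ contains an extreme weight of some $K(x)$. Let $\Sigma$ be the set of pairs $(x,u)$ such that $K(x)$ has a weight in $u\nu+\Z\delta$. By 1), Lemma \ref{walk} 2) applies to $\Sigma$.
\end{proof}

We now fix $\lambda\in\Lambda$ and write
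$$M^k(x)=M^k_\lambda(\sQ(x)),\qquad M(x)=M^0(x),\qquad\bX=M^0_\lambda(\sQ^\rat).$$
For every $i\in\tI_\af$, the space $M^k(x)$ is a $B_i$-module and $\bX$ is an $L_i$-module. The automorphism $\tau^{-\gamma}$ gives
\begin{equation}\label{shift}
M^k(xt_\gamma)\cong M^k(x)\otimes\C_{-\langle\gamma,\lambda\rangle\delta}.
\end{equation}
A tuple $f$ with $[f]\in\sQ(x)$ defines an evaluation functional $\varepsilon_f\in M(x)$. These functionals span $M(x)$, because pieces are reduced.

\begin{lem}\label{leray}
There are exact sequences of $L_i$-modules
$$0\to\cD_iM^k(x)\to M^k(s_i*x)\to\cD^1_iM^{k-1}(x)\to0.$$
In particular, $\cD_iM(x)=M(s_i*x)$. Under this identification, $\cD_i$ carries the natural map $M(x)\to\bX$ to the natural map $M(s_i*x)\to\bX$.
\end{lem}

\begin{proof}
Lemma \ref{step} gives $H^k(Y,\pi^*\cO(\lambda))=H^k(Z^+,\pi_*\cO_Y\otimes\cO(\lambda))$. By Corollary \ref{push}, the direct limit of the duals of these spaces is $M^k(s_i*x)$. Now dualize the Leray sequence of the bundle $Y\to\P^1$, whose fiber is $Z$, and pass to the direct limit. The last assertion follows by functoriality for the inclusion $Y\subset L_i\times^{B_i}\cZ$.
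\end{proof}

\begin{lem}\label{tau}
If $\lambda\in\Lambda_+$ and $x$ is top, then $M(x)\to\bX$ is injective.
\end{lem}

\begin{proof}
Since $\sQ^\rat=\bigcup_\gamma\tau^{-\gamma}\sQ$, the space $\bX$ is the localization of $M(w_0)$ with respect to the operators $\tau_j$. We must show that each $\tau_j$ is injective on $M(w_0)$.

For $a\in\C$, let $m_a$ be the operator on $M(w_0)$ induced by $f_j\mapsto(z+a)f_j$. If we replace $f_j$ by $(bz+a)f_j$, the value of a section of $\cO(\lambda)$ becomes a form of degree $\lambda_j$ in $(a,b)$. Hence
$$m_av=a^{\lambda_j}v+(\text{terms of lower degree in }a)$$
for $v=\varepsilon_f$, and so for all $v$. The substitutions $z\mapsto z+a$ preserve each $\sQ^\beta$, and thus define a rational action $\theta_a$ of the additive group on $M(w_0)$. We have $\theta_a\tau_j=m_a\theta_a$. For $v\ne0$, the polynomial $a\mapsto m_a\theta_av$ has the same leading coefficient as $a\mapsto\theta_av$, so it is non-zero. Therefore $\tau_jv\neq0$.
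\end{proof}

\begin{thm}\label{main}
Let $x\in W_\af$ and $w\in W$.
\begin{enumerate}
\item The map $M(x)\to\bX$ is injective, and $M^k(x)=0$ for $k>0$.
\item The map $M(w)\to M(w_0)=W(\lambda)$ is an isomorphism onto $W(\lambda)_w$.
\end{enumerate}
In particular, Theorem {\rm\ref{A} 2)} holds, and every section of $\cO(\lambda)$ on $\sQ(w)$ extends to $\sQ$.
\end{thm}

\begin{proof}
If $\lambda\notin\Lambda_+$, then all $M^k(x)$ vanish by Theorem \ref{BF} 2), Lemma \ref{leray} and induction on $x$. Let $\lambda\in\Lambda_+$. The same induction and (D3) show that the weights of $M(x)$ have norm at most $\|\lambda\|$.

Let $K(x)$ and $E(x)$ be the kernel and the image of $M(x)\to\bX$. By (D2), we have $\cD_i^1E(x)=0$. So $\cD_iK(x)$ injects into $\cD_iM(x)=M(s_i*x)$. It maps to zero in $\bX$, and hence
$$\cD_iK(x)\hookrightarrow K(s_i*x).$$
But $K(x)=0$ for top $x$ by Lemma \ref{tau}. Proposition \ref{persist} 2) now forces $K(x)=0$ for all $x$.

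It follows from (D2) that $\cD_i^1M(x)=0$. Hence $M^k(x)=0$ for $k>0$, again by Theorem \ref{BF} 2), Lemma \ref{leray} and induction on $x$. This proves 1).

By 1), we have $M(w)\subset W(\lambda)$. A section that vanishes on the dense orbit $\bI p_w$ is zero, so $M(w)$ is spanned by the $\bI$-orbit of the evaluation functional at $p_w$. This functional is non-zero, of weight $w\lambda$ and degree zero, so it is a multiple of $v_{w\lambda}$. Finally, $\bI$ is generated by $T$ and the positive real root subgroups, and $\gI$ is generated by $\operatorname{Lie}H$ and their Lie algebras. The span in question is therefore $U(\gI)v_{w\lambda}$.
\end{proof}

\begin{thm}[Demazure character formula]\label{dmain}
For $x\in W_\af$ and $i\in\tI_\af$, we have
$$\ch M(s_i*x)=D_i(\ch M(x)).$$
Moreover, Theorem {\rm\ref{A} 3)} and {\rm4)} hold.
\end{thm}

\begin{proof}
By Theorem \ref{main} and (\ref{shift}), the module $M(x)$ has finite-dimensional weight spaces and weights of bounded norm. As a $B_i$-module, it is thus the direct sum of its finite-dimensional $\alpha_i$-strings. Since $\cD^1_iM(x)=0$, the formula follows from (D1), (D3) and Lemma \ref{leray}. It contains Theorem \ref{A} 3).

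Let $\beta$ be as in Theorem \ref{A} 4), so that $\gamma=w^{-1}\beta$ is strictly dominant. By Lemma \ref{walk} 1), a reduced expression of $t_\beta=wt_\gamma w^{-1}$ gives an increasing chain from $w$ to $wt_\gamma$. Together with (\ref{shift}), this yields
$$D_{t_\beta}(\ch M(w))=\ch M(wt_\gamma)=q^{-\langle\beta,w\lambda\rangle}\ch M(w).$$
For two such elements $\beta,\beta'$, we have $\ell(t_{\beta+\beta'})=\ell(t_\beta)+\ell(t_{\beta'})$. Hence $D_{t_\beta}D_{t_{\beta'}}=D_{t_{\beta+\beta'}}$, and the operators commute.
\end{proof}

\section{Freeness and projective normality}
It remains to prove the generation statement in Definition \ref{defnormal}. Let $\lambda\in\Lambda_+$ and $A=A_\lambda$. We regard each $M(x)$ as a subspace of $\bX$.

The operators $\tau_j$ on $W(\lambda)$ belong to $A$, so $A$ acts on the localization $\bX$. An element of $A$ of degree $d$ gives a $B_i$-linear map $\bX\otimes\C_{d\delta}\to\bX$ between $L_i$-modules. Such a map is automatically $L_i$-linear. By Lemma \ref{leray} and induction on $x$, it follows that $A$ preserves each $M(x)$, compatibly with the identification $\cD_iM(x)=M(s_i*x)$.

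\begin{thm}\label{free}
For each $x\in W_\af$, the $A$-module $M(x)$ is free.
\end{thm}

\begin{proof}
Let $\mathfrak a\subset A$ be the span of a set of homogeneous polynomial generators. We let $L_i$ act on $\mathfrak a$ through multiples of $\delta$. Consider the Koszul complex $C_\bullet(x)=M(x)\otimes\bigwedge^\bullet\mathfrak a$, and put
$$K(x)=H_1(C_\bullet(x))=\mathrm{Tor}_1^A(M(x),\C).$$
Since $M(x)$ is graded and bounded below, it suffices to prove $K(x)=0$.

We have $\cD_iC_\bullet(x)=C_\bullet(s_i*x)$. Let $N\subset C_1(x)$ be the module of cycles. The quotient $C_1(x)/N$ embeds in $\bX$, so $\cD_i^1$ kills it. Hence $\cD_iN$ embeds in the cycles of $C_1(s_i*x)$. By right exactness, $\cD_iK(x)$ is the quotient of $\cD_iN$ by the image of $C_2(s_i*x)$. Therefore
$$\cD_iK(x)\hookrightarrow K(s_i*x).$$

By Theorem \ref{CP} 1), the space $K(w_0)$ is a finite-dimensional $G$-module without the $H$-weight $\lambda$. Suppose that some $K(x)$ is non-zero. By Proposition \ref{persist} 2) and (\ref{shift}), the module $K(w_0)$ has an extreme weight. By $W$-symmetry, we may take it to be $w_0\nu+n\delta$ with $\nu\in\Lambda_+$, and then $\nu\ne\lambda$.

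For strictly dominant $\beta$, apply Proposition \ref{persist} 1) along an increasing chain from $w_0$ to $w_0t_\beta$. We find that $w_0t_\beta\nu+n\delta$ is a weight of $K(w_0t_\beta)$. By (\ref{shift}),
$$w_0\nu+(n+\langle\beta,\lambda-\nu\rangle)\delta$$
is a weight of $K(w_0)$. As $\beta$ varies, we obtain infinitely many weights of a finite-dimensional module. This is a contradiction.
\end{proof}

\begin{cor}\label{pn}
For each $w\in W$, the ind-scheme $\sQ(w)$ is projectively normal.
\end{cor}

\begin{proof}
By Theorem \ref{main}, we have $R^\#(w)=\bigoplus_{\lambda\in\Lambda_+}W(\lambda)_w^*$. Its multiplication is dual to the restriction of the $\g[z]$-module map
$$c:W(\lambda+\mu)\longrightarrow W(\lambda)\otimes W(\mu),\qquad\varepsilon_f\mapsto\varepsilon_f\otimes\varepsilon_f.$$
In view of Theorem \ref{normal}, it suffices to show that $c$ is injective.

Let $a\in\A^{(\lambda)}$ and $b\in\A^{(\mu)}$ have disjoint supports. Compose $c$ with the projection onto $W(\lambda,a)\otimes W(\mu,b)\cong W(\lambda+\mu,a+b)$, using Theorem \ref{CP} 2). Up to a non-zero scalar, the composite is the specialization map at $a+b$, as one sees on the cyclic vector. An element of $\ker c$ therefore vanishes at a dense set of points of $\A^{(\lambda+\mu)}$. Since $W(\lambda+\mu)$ is free by Theorem \ref{free}, this element is zero.
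\end{proof}

\end{document}
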